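\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Lu}{{\mathbf L^1}}
\newcommand{\Ll}{{\mathbf L^1_{\rm loc}}}

\title[Attainable sets and backward operators for systems]{Attainable sets and backward operators\\ for hyperbolic systems of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a strictly hyperbolic $n\times n$ system of conservation laws whose fields are genuinely nonlinear or linearly degenerate, and let $\mc A(T)$ be the set of profiles reached at time $T$ by entropy solutions with small total variation. For convex scalar laws, $\mc A(T)$ is the fixed point set of a backward-forward operator, and it is described by Ole\u{\i}nik-type inequalities. We show that the first description holds for every system up to a cubic error, and that neither description has an exact analogue in gas dynamics. If a rarefaction curve bends in the direction of another genuinely nonlinear field, then no backward operator is continuous. Under a sign condition, satisfied by isentropic gases, attainability is not even a local property: gluing two attainable profiles that agree on an arbitrarily long interval may give an unattainable one. This follows from an asymptotically exact characterization of the attainable profiles made of shocks and steep rarefactions, in terms of a transportation problem.
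\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:sys}
u_t+f(u)_x=0,\qquad u(0,x)=u_0(x),\qquad x\in\R,\quad t\ge0,
\end{equation}
where $f$ is a smooth map from a neighborhood of $0\in\R^n$ into $\R^n$. We assume that $Df(u)$ has real eigenvalues $\lambda_1(u)<\dots<\lambda_n(u)$, with dual bases of right and left eigenvectors $r_k(u)$, $l_k(u)$, and that
\[
\nabla\lambda_k\cdot r_k\equiv g_k\in\{0,1\},\qquad k=1,\dots,n.
\]
Thus each field is genuinely nonlinear ($g_k=1$) or linearly degenerate ($g_k=0$). For small $\delta$, and for $u_0$ in
\[
\mc D_\delta\doteq\big\{v:\R\to\R^n\ :\ \|v\|_{\mathbf L^\infty}+\TV(v)\le\delta\big\},
\]
the problem \eqref{eq:sys} has a unique entropy solution $\mc S^+_tu_0$ with small total variation \cite{B,BDL}. We fix a small $\delta_0>0$, depending only on $f$, and we consider the \emph{attainable sets}
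\[
\mc A_\delta(T)\doteq\mc S_T^+(\mc D_\delta)\quad(0<\delta\le\delta_0),\qquad\qquad \mc A(T)\doteq\mc A_{\delta_0}(T).
\]

For a scalar law with uniformly convex flux, the attainable profiles have two equivalent descriptions. They are the functions that satisfy Ole\u{\i}nik's one-sided inequality, and they are the fixed points of $\mc S_T^+\circ\mc S_T^-$, where
\begin{equation}\label{eq:back}
\mc S^-_T\omega(x)\doteq\mc S^+_T\big(\omega(-\,\cdot\,)\big)(-x)
\end{equation}
(see \cite{AM,CP,GZ,LZ}). Ancona and Talamini \cite{AT} obtained both descriptions for convex fluxes with a spatial discontinuity. They pointed out that no backward operator is available for systems, and identified its definition as the key step towards a similar theory.

Attainable sets of systems have been described in special cases: Temple systems with boundary controls \cite{AC}, triangular systems \cite{ADGR}, and the chromatography system \cite{CDDP}. For general systems, the decay of positive waves \cite{GL,BC,BY} provides necessary conditions, and the single jumps that can be attained were recently characterized in \cite{ZLH}. It was suggested in \cite{AC} that wave interactions may rule out a complete characterization.

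Here we determine how much of the scalar theory extends to systems. Our first result says that the backward-forward test is always correct up to third order.

\begin{thm}\label{thm:approx}
There are constants $C,C_1$, depending only on $f$, such that for all $T>0$ and $\delta\le\delta_0$
\begin{equation}\label{eq:approx}
\|\mc S_T^+\circ\mc S_T^-\omega-\omega\|_\Lu\le C\,T\delta^3\qquad\forall\,\omega\in\mc A_\delta(T).
\end{equation}
Moreover, every $\omega\in\mc D_{\delta/C_1}$ satisfies
\begin{equation}\label{eq:approx2}
\operatorname{dist}_\Lu(\omega,\mc A_\delta(T))\le\|\mc S_T^+\circ\mc S_T^-\omega-\omega\|_\Lu\le C\operatorname{dist}_\Lu(\omega,\mc A_\delta(T))+C\,T\delta^3 .
\end{equation}
\end{thm}

For comparison, a jump of size $\delta$ that violates the entropy condition lies at a distance of order $T\delta^2$ from the attainable set. One may try to remove the error in \eqref{eq:approx} by replacing $\mc S_T^-$ with a better map. We call \emph{backward operator} any map $\mc B:\mc A_\delta(T)\to\mc D_{\delta_0}$ such that $\mc S_T^+\circ\mc B\,\omega=\omega$ for all $\omega\in\mc A_\delta(T)$. The obstruction comes from the numbers
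\begin{equation}\label{eq:kappa}
\kappa_{ik}\doteq\frac{l_k\cdot D^2f(r_i,r_i)}{12\,(\lambda_k-\lambda_i)^2}\bigg|_{u=0},\qquad k\ne i,
\end{equation}
which measure the bending of the $i$-rarefaction curve in the direction $r_k$.

\begin{thm}\label{thm:disc}
Assume that $\kappa_{ij}\ne0$ for two genuinely nonlinear families $i\ne j$, and let $T>0$, $0<\delta\le\delta_0$. Then there exist sequences $\omega^1_m,\omega^2_m\in\mc A_\delta(T)$, converging in $\Lu$ to the same element of $\mc A_\delta(T)$, a bounded interval $I$, and $c>0$, such that for all $m$
\[
u^1_0,u^2_0\in\mc D_{\delta_0},\quad \mc S_T^+u_0^1=\omega^1_m,\quad \mc S_T^+u_0^2=\omega^2_m\qquad\Longrightarrow\qquad\|u_0^1-u_0^2\|_{\Lu(I)}\ge c.
\]
In particular, no backward operator is continuous from $\Lu$ to $\Ll$.
\end{thm}

The third result concerns descriptions of Ole\u{\i}nik type. It requires a sign condition, which says that two merging $i$-shocks emit a $j$-rarefaction:
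\begin{equation}\label{eq:H}\tag{H}
\begin{gathered}
\kappa_{ij}>0\ \text{ for two genuinely nonlinear families } i\neq j,\\
\text{and }\ \kappa_{ik}\ge0\ \text{ for every genuinely nonlinear family }k\ne i.
\end{gathered}
\end{equation}

\begin{thm}\label{thm:nonloc}
Assume \eqref{eq:H}, and let $T>0$, $0<\delta\le\delta_0$. For every $L>0$ there exist $\omega^l,\omega^r\in\mc A_\delta(T)$ that coincide on $[-L,L]$, and such that the profile equal to $\omega^l$ for $x<0$ and to $\omega^r$ for $x>0$ does not belong to $\mc A(T)$.
\end{thm}

Let us comment on the scope of these results.
\begin{itemize}[leftmargin=14pt]
\item Condition \eqref{eq:H} holds for the $p$-system, for the isentropic Euler and shallow water equations, and for the full Euler equations of a polytropic gas with $1<\gamma<5/3$. Theorem~\ref{thm:disc} covers all $\gamma\neq5/3$. See Appendix~\ref{app}.
\item If all fields are genuinely nonlinear and a continuous backward operator exists near every state, then all rarefaction curves are straight lines. Hence, among genuinely nonlinear systems, \emph{an exact and stable backward-forward characterization is possible only if shock and rarefaction curves coincide}, as in Temple \cite{T}. We do not claim the converse.
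\item By compactness and Theorem~\ref{thm:disc}, no $\Ll$-closed subset of $\mc D_{\delta_0}$ is mapped bijectively onto $\mc A(T)$. Thus no admissibility criterion that is stable under limits can restore backward uniqueness.
\item In Theorem~\ref{thm:nonloc} the time $T$ is fixed while $L$ is arbitrary. Therefore, although waves travel at finite speed, \emph{$\mc A(T)$ cannot be described by conditions that involve only points at bounded distance}. The theorem also excludes backward operators with values in $\mc D_{\delta_0/2}$ and with a bounded domain of dependence, whether continuous or not. Indeed, $\mc B\omega^l$ and $\mc B\omega^r$ would agree on a long interval, and could be glued together.
\end{itemize}

The negative results come from a single mechanism. A $j$-rarefaction that is too steep for Ole\u{\i}nik's inequality must have been emitted by $i$-shocks, and each shock in the final profile can account only for a limited amount of such waves. For profiles made of finitely many weak shocks and thin rarefactions, we prove that attainability reduces to a problem of supply and demand, with sharp constants (Theorem~\ref{thm:LP}). Theorem~\ref{thm:nonloc} is then a pigeonhole argument. For Theorem~\ref{thm:disc}, we exhibit a demand that can be met by either of two shocks, and we exclude one or the other by an arbitrarily small perturbation.

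Our main tool, Lemma~\ref{lem:strip}, is a version of the classical estimate on the distance between two characteristics \cite{GL,BC,B,BY}. The construction of solutions relies on John's decomposition of the gradient \cite{J}. The sign of $\kappa_{ij}$ is known to govern boundary controllability \cite{BCo,G,ZLH}. The perturbation used for Theorem~\ref{thm:disc} is suggested by the fact that continuous scalar profiles have at most one initial datum \cite{CP}.

In \S\,\ref{sec:def} we fix the notation. In \S\,\ref{sec:tools} we estimate an arbitrary solution in terms of its final profile, and we construct solutions backward in time. Theorem~\ref{thm:LP} is stated in \S\,\ref{sec:LP}, and all the theorems are proved in \S\,\ref{sec:proofs}.

\section{Definitions and setting}\label{sec:def}

\subsection{The semigroup}
We use the following facts from \cite[Chapters 2, 7--9]{B} and \cite{BDL}. They extend from integrable data to $\mc D_\delta$ by the finite speed of propagation. For small $\delta$ one has $\mc S^\pm_t(\mc D_\delta)\subset\mc D_{C_1\delta}$ and
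\begin{equation}\label{eq:lip}
\|\mc S^\pm_tv-\mc S^\pm_t\tilde v\|_{\Lu([a,b])}\le C\|v-\tilde v\|_{\Lu([a-Ct,b+Ct])}.
\end{equation}
Every weak solution with values in $\mc D_\delta$ whose shocks satisfy the Lax conditions is a trajectory of $\mc S^+$. Every $\Lu$-Lipschitz curve $w:[0,T]\to\mc D_\delta$ satisfies
\begin{equation}\label{eq:err}
\|w(T)-\mc S_T^+w(0)\|_\Lu\le C\int_0^T\liminf_{h\to0+}\frac{\|w(t+h)-\mc S_h^+w(t)\|_\Lu}{h}\,dt .
\end{equation}
By Helly's theorem and \eqref{eq:lip}, $\mc D_\delta$ and $\mc A_\delta(T)$ are compact in $\Ll$.

After rescaling $(t,x)$, we take $T=1$. The change $x\mapsto-x$ reverses the order of the families and preserves \eqref{eq:kappa} for genuinely nonlinear pairs. Hence, when a pair $i,j$ is given, we may assume $j>i$. We then write
\[
\kappa\doteq\kappa_{ij},\qquad\Lambda\doteq\lambda_j(0)-\lambda_i(0)>0.
\]

\subsection{Adapted coordinates}
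Let $\sigma\mapsto R_k(\sigma)u$ be the integral curve of $r_k$ through $u$, and let $\sigma\mapsto S_k(\sigma)u$ be the Hugoniot curve. If $g_k=1$, both are parametrized by the increment of $\lambda_k$. We call $\sigma$ the size, and $|\sigma|$ the strength, of a wave.

Fix a genuinely nonlinear family $i$, and set $\Gamma(\sigma)\doteq R_i(\sigma)0$. We define coordinates $z=z(u)$ near the origin as follows. The components $z^\perp=(z_k)_{k\ne i}$ are constant along the integral curves of $r_i$, and $z_k=l_k(0)\cdot u$ on the hyperplane $l_i(0)\cdot u=0$. The component $z_i$ is determined by $l_i(\Gamma(z_i))\cdot(u-\Gamma(z_i))=0$. Since $\nabla z_i=l_i$ on $\Gamma=\{z^\perp=0\}$, we have
\begin{equation}\label{eq:z}
\nabla z_k\cdot r_h=\delta_{kh}+O(|u|),\qquad\text{and}\qquad
\nabla z_k\cdot r_i=0,\quad\nabla z_i\cdot r_k=O(|z^\perp|)\quad\text{for }k\ne i .
\end{equation}

\begin{lemma}\label{lem:H}
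For $k\neq i$ one has $z_k(S_i(\sigma)u)-z_k(u)=\sigma^3H_k(u,\sigma)$, where $H_k$ is smooth and $H_k(0,0)=\kappa_{ik}$.
\end{lemma}

\begin{proof}
The curves $S_i$, $R_i$ have a second order contact, so we only need to compute $H_k(0,0)$. Write $S_i(\sigma)0=\Gamma(\sigma)+\sigma^3b+O(\sigma^4)$. The shock speed is $\lambda_i(0)+\sigma/2+O(\sigma^2)$, and the Rankine--Hugoniot conditions read
\[
\int_0^\sigma\Big(\theta-\frac\sigma2+O(\sigma^2)\Big)r_i(\Gamma(\theta))\,d\theta+\sigma^3\big(Df(0)-\lambda_i(0)\big)b=O(\sigma^4).
\]
Multiplying by $l_k(0)$ we find $(\lambda_k-\lambda_i)\,l_k\cdot b=-\frac1{12}\,l_k\cdot Dr_i\,r_i$. Differentiating $Df\,r_i=\lambda_ir_i$ we find $l_k\cdot D^2f(r_i,r_i)=(\lambda_i-\lambda_k)\,l_k\cdot Dr_i\,r_i$. Hence $l_k\cdot b=\kappa_{ik}$.
\end{proof}

\subsection{Front tracking approximations}
For a solution $u(t)=\mc S_t^+u_0$ with small data, set
\[
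V(t)\doteq\|u(t)\|_{\mathbf L^\infty}+\TV(u(t)),\qquad V^\perp(t)\doteq\TV\big(z^\perp(u(t))\big).
\]
Given $s\in[0,1[\,$, let $u^\nu$ be the front tracking approximations of \cite[Chapter 7]{B} on $[s,+\infty[\,$. As $u^\nu(s)$ we take a step function obtained by sampling $u(s)$, with uniform error at most $\nu$. We write $V=V(s)$, $V^\perp=V^\perp(s)$, and we recall the following properties.
\begin{itemize}[leftmargin=20pt]
\item[-] Physical fronts are shocks, contacts, or rarefactions of size at most $\nu$. Their speeds are exact up to $O(\nu)$. Fronts interact two at a time. An outgoing rarefaction is split into a fan only if no incoming front belongs to its family.
\item[-] Non-physical fronts are faster than all others and have total strength at most $\nu$. They do not alter the size of physical fronts, they are never cancelled, and the strength of each of them varies at most by a bounded factor.
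\item[-] The total strength of the fronts and $\|u^\nu\|_{\mathbf L^\infty}$ are $O(V)$. If $\sigma',\sigma''$ denote the incoming sizes at an interaction, the sum of $|\sigma'\sigma''|$ over all interactions is $O(V^2)$.
\item[-] The \emph{$k$-production} at an interaction is the absolute value of the difference between the total sizes of outgoing and incoming $k$-fronts. It is $O(|\sigma'\sigma''|)$, and it is $O\big(|\sigma'\sigma''|(|\sigma'|+|\sigma''|)\big)$ if the incoming fronts have the same family.
\item[-] For every $t$, $u^\nu(t)\to u(t)$ in $\Ll$ as $\nu\to0$. We tacitly pass to subsequences that converge a.e.\ at the times under consideration, and we evaluate only at points of convergence.
\end{itemize}
By \eqref{eq:z} and Lemma~\ref{lem:H}, the jump of $z_k$ across an $h$-front of size $\sigma$ is
\begin{equation}\label{eq:jump}
[z_k]=\delta_{kh}\sigma+O(V|\sigma|),\qquad\text{and, if }h=i\ne k,\quad
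[z_k]=\begin{cases}(\kappa_{ik}+O(V))\sigma^3&\text{for }\sigma<0,\\0&\text{for }\sigma>0.\end{cases}
\end{equation}
An interaction between physical fronts is called \emph{mixed} unless both have family $i$.

\begin{lemma}\label{lem:mixed}
The physical fronts of the families $k\ne i$ have total strength $O(V^\perp+V^3)$ at all times. The sum of $|\sigma'\sigma''|$ over all mixed interactions is $O(VV^\perp+V^4)$.
\end{lemma}

\begin{proof}
At time $s+$ the first bound follows by applying \eqref{eq:jump} to each initial Riemann problem. Let $Q^\perp$ be the sum of the products of the strengths over all pairs of physical fronts, not both of family $i$, in which the family of the left front is greater than or equal to that of the right one. Initially $Q^\perp=O(VV^\perp+V^4)$. At a mixed interaction $Q^\perp$ decreases by at least $(1-CV)|\sigma'\sigma''|$. At an interaction of two $i$-fronts all productions are $O(V|\sigma'\sigma''|)$, so $Q^\perp$ increases by at most $CV^2|\sigma'\sigma''|$. This gives the second bound. The total production is therefore $O(VV^\perp+V^3)$, which gives the first bound at later times.
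\end{proof}

\section{Technical tools for the backward analysis of waves}\label{sec:tools}

\subsection{Backward characteristics}\label{sec:char}
A \emph{cut} of $u^\nu(t)$ is a point $x$ together with one of the states $u^\nu(t,x\pm)$. Each front lies on the left or on the right of a cut, and cuts at the same time are totally ordered. At interaction times we use limits from the right in $t$.

Fix a family $k$. A \emph{$k$-characteristic} is obtained by moving a cut backward in time, with the speed $\lambda_k$ of its state, according to these rules.
\begin{itemize}[leftmargin=20pt]
\item[-] It crosses the non-physical fronts, and the fronts of other families, that it meets.
\item[-] If it meets a $k$-front, it slides along it without crossing. By the Lax inequalities, this changes its speed by $O(\nu)$ at most.
\item[-] If it runs into an interaction point, it goes around it. It passes on the right if there are outgoing $k$-fronts and all of them lie on its left. Otherwise it passes on the left.
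\end{itemize}
The rules preserve the order of cuts. A $k$-front is crossed only when the cut reaches the center of a newly created fan from its interior. In this case we may also let the cut pass on the right, provided that the order is preserved. This freedom is used only in \S\,\ref{sec:nec}. Fronts of any other family are always crossed in the same direction, so the total strength crossed is bounded by the initial strength plus the production in that family.

A \emph{$k$-strip} is the region between two $k$-characteristics issuing from time $t$. At time $\tau\le t$ we denote by $d(\tau)$ its width, by $M(\tau)$ the sum of the sizes of the $k$-fronts in it, and by $\Delta(\tau)$ the increment of $z_k(u^\nu(\tau))$ across it, from left to right.

\begin{lemma}\label{lem:strip}
Let $s\le\tau<t\le1$, and let $\pi$ be the total variation of $M$ on $[\tau,t]$. For non-overlapping $k$-strips, the sum of the numbers $\pi$ is at most the $k$-production in the union of their closures during $[\tau,t]$. Moreover, setting $e\doteq C(\pi+V|M(t)|)$, one has
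\begin{align}
\Big|d(t)-d(\tau)-g_k\int_\tau^tM\Big|&\le CV\max_{[\tau,t]}d+C\nu,\label{eq:strip1}\\
\big|d(t)-d(\tau)-g_k(t-\tau)M(t)\big|&\le CVd(t)+g_k(t-\tau)\,e+C\nu.\label{eq:strip2}
\end{align}
\end{lemma}

\begin{proof}
The quantity $M$ changes only at interactions. If there is at most one outgoing $k$-front, then no characteristic separates the incoming and outgoing $k$-fronts from one another. Otherwise there is no incoming $k$-front, and the outgoing ones have positive size. In both cases the changes of $M$ in non-overlapping strips add up, in absolute value, to at most the $k$-production.

Let $Y$ be the total strength of the physical fronts of other families in the strip. Then $\dot d=g_kM+O(Y+\nu)$. Set $\bar d\doteq\max_{[\tau,t]}d$ and $\phi(y)\doteq\min\{y_+,\bar d\}$. To a front of family $h\ne k$, at signed distance $y$ from the left boundary, assign the weight $\phi(y)$ if $h<k$, and $\bar d-\phi(y)$ if $h>k$. The weighted sum of the strengths is $O(V\bar d)$. It decreases at a rate at least $cY$ between interactions, and its upward jumps add up to $O(V^2\bar d)$. Hence $\int_\tau^tY\le CV\bar d$, which proves \eqref{eq:strip1}.

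Applying \eqref{eq:strip1} from the time at which $d=\bar d$, we get $\bar d\le2d(t)+2g_k(t-\tau)(|M(t)|+\pi)+C\nu$. This yields \eqref{eq:strip2}.
\end{proof}

Let $E\doteq V^2$. If $k\ne i$, we may alternatively take $E\doteq VV^\perp+V^3$. By \eqref{eq:jump} and Lemmas~\ref{lem:mixed} and~\ref{lem:strip}, non-overlapping $k$-strips satisfy
\begin{equation}\label{eq:sum}
\sum_ae_a+\sum_a|\Delta_a(\tau)-M_a(t)|\le CE+C\nu\qquad\forall\,\tau\in[s,t].
\end{equation}
Taking a strip with no fronts on its left, we see that $z_k$ varies by $O(V^2+\nu)$ along a $k$-characteristic. If $g_k=1$, then \eqref{eq:strip2} and $d(s)\ge0$ give the one-sided estimate
\begin{equation}\label{eq:ole}
\Delta_a(t)\le(1+CV)\frac{d_a(t)}{t-s}+e'_a+\frac{C\nu}{t-s},\qquad e_a'\ge0,\quad\sum_ae'_a\le CE.
\end{equation}

\subsection{Backward $BV$ bounds}
We now show that the total variation at earlier times is controlled by the final profile.

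\begin{prop}\label{prop:BV}
There is a constant $C_2$ such that, if $u_0\in\mc D_{\delta_0}$, then for all $p\in\mathbb N$
\[
V(2^{-p})\le C_2^{\,p}\,V(1),\qquad V^\perp(2^{-p})\le C\,C_2^{\,3p}\big(V^\perp(1)+V(1)^3\big).
\]
\end{prop}

\begin{proof}
{\bf 1.} Let $t\le1/2$ and $s=t/2$. We claim that, for either choice of $E$,
\begin{equation}\label{eq:doub}
\TV\big(z_k(u(t))\big)\le CX,\qquad X\doteq\TV\big(z_k(u(2t))\big)+E.
\end{equation}
Fix $\varphi\in C^1_c(\R)$ with $|\varphi|\le1$, and $\eta>0$. Partition a large interval at time $2t$ with mesh at most $\eta$, so that the corresponding $k$-strips cover the support of $\varphi$ at time $t$. By \eqref{eq:sum}, as $\nu\to0$,
\[
\sum_a\big(|\Delta_a(t)|+|M_a(2t)|+e_a\big)\le CX+o(1).
\]
Call a strip long if $d_a(t)>4\eta$. By \eqref{eq:strip2} there are no long strips if $g_k=0$. If $g_k=1$, their total width at time $t$ is at most $CtX+o(1)$. Subdivide them at time $t$ into pieces of width at most $4\eta$, whose number is bounded independently of $\nu$. By \eqref{eq:ole}, the positive increments of $z_k$ over these pieces add up to at most $CX+o(1)$. The same holds for the negative increments, because of the bound on $\sum_a|\Delta_a(t)|$.

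We have obtained a partition of mesh $4\eta$ on which the increments of $z_k(u^\nu(t))$ add up, in absolute value, to at most $CX+o(1)$. Hence
\[
\Big|\int\varphi'\,z_k(u^\nu(t))\,dx\Big|\le CX+C\eta\|\varphi'\|_{\mathbf L^\infty}V+o(1).
\]
Letting $\nu\to0$ and then $\eta\to0$, we get \eqref{eq:doub}.

{\bf 2.} Set $V_p\doteq V(2^{-p})$ and $V_p^\perp\doteq V^\perp(2^{-p})$. Both are $O(\delta_0)$. Since $u(t,-\infty)$ is constant, \eqref{eq:doub} gives a constant $K\ge1$ such that, for $p\ge1$,
\[
V_p\le KV_{p-1}+K\delta_0V_{p+1},\qquad V^\perp_p\le KV^\perp_{p-1}+K\delta_0V^\perp_{p+1}+KV_{p+1}^3 .
\]
Take $C_2\doteq4K$, and $\delta_0$ so small that $K\delta_0C_2^3\le1/4$. The finite number $A\doteq\sup_pC_2^{-p}V_p$ satisfies $A\le\max\{V(1),A/2\}$, so $A\le V(1)$. Similarly, $A'\doteq\sup_pC_2^{-3p}V_p^\perp$ satisfies $A'\le\max\{V^\perp(1),\,A'/2+KC_2^3V(1)^3\}$.
\end{proof}

\subsection{Shadows of shocks}\label{sec:shadow}
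Assume that $u_0\in\mc D_{\delta_0}$ and that
\begin{equation}\label{eq:eps}
V(1)\le K\eps,\qquad V^\perp(1)\le K\eps^3 .
\end{equation}
Fix $s=2^{-p}\le1/4$. In this subsection the constants may depend on $K$ and $s$. We take $\eps$ small, and then $\nu$ small in terms of $\eps$. By Proposition~\ref{prop:BV}, $V=O(\eps)$ and $V^\perp=O(\eps^3)$.

The two cuts adjacent to an $i$-front of size $\sigma$ at time $t$ generate an $i$-strip. Its section at time $s$ is called the \emph{shadow} of the front. By \eqref{eq:strip2}, the length of the shadow is
\begin{equation}\label{eq:shadow}
\ell=-(t-s)\sigma+O(\eps^2).
\end{equation}
An $i$-front entering an interaction is continued by the outgoing $i$-front, of which there is at most one. By the rules of \S\,\ref{sec:char}, shadows increase along this continuation. We say that an $i$-front at time $t$ is \emph{marked} if it continues a shock that had strength at least $\eps^{3/2}$ at some time in $[2s,t]$.

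\begin{lemma}\label{lem:marked}
\begin{enumerate}[label=\rm(\roman*),leftmargin=25pt]
\item Marked fronts are shocks of strength at least $c\,\eps^{3/2}$. They can be continued up to time $1$, and they satisfy $\ell=(t-s)|\sigma|(1+O(\sqrt\eps))$.
\item If $2s\le t\le1$ and $0<y-x\le\eps^2$, the marked fronts of $u^\nu(t)$ between $x$ and $y$ have total strength at most $z_i(u^\nu(t,x))-z_i(u^\nu(t,y))+O(\eps^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A marked front has $\ell\ge s\,\eps^{3/2}/2$. By \eqref{eq:shadow} it is a shock of strength at least $c\,\eps^{3/2}$, and such a shock cannot be cancelled in a single interaction. This proves (i). In particular there are $O(\eps^{-1/2})$ marked fronts at time $t$. We obtain (ii) by using \eqref{eq:jump} across these fronts and \eqref{eq:ole} between them.
\end{proof}

\subsection{Solutions with controlled shocks}\label{sec:control}
To reach a profile $\omega$, we look for a piecewise $C^1$ weak solution $v(\tau,x)$ of the system, with $v(0)=v_0\doteq\omega(-\,\cdot\,)$, whose only discontinuities are expansion $i$-shocks: $v^+=S_i(\sigma)v^-$ with $\sigma>0$. If $v$ exists for $0\le\tau\le1$ and stays small in $BV$, then $u(t,x)\doteq v(1-t,-x)$ is an entropy solution with $u(1)=\omega$.

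The $i$-characteristics leave an expansion shock on both sides, so two more conditions can be imposed there. On the $a$-th shock curve $x=\xi_a(\tau)$ we require
\begin{equation}\label{eq:control}
z_i(v_a^\pm(\tau))=c_a\pm\alpha_a(\tau)/2 .
\end{equation}
The constants $c_a$, $\alpha_a(0)$ are determined by $v_0$. The \emph{controls} $\alpha_a$ are smooth functions on an interval $[0,\tau^*]\subset[0,1]$, constant near $\tau=0$. Set $p_k\doteq l_k(v)\cdot v_x$. For a given $K\geq1$ we assume the following.
\begin{enumerate}[label=(C\arabic*),leftmargin=32pt]
\item $v_0$ is piecewise smooth, with at most $K$ jumps. These are expansion $i$-shocks at mutual distance at least $1/K$. The derivative of $v_0$ vanishes near the jumps and outside a bounded set. Moreover $v_0\in\mc D_{K\eps}$ and $|z^\perp(v_0)|\le K\eps^2$.
\item There are disjoint compact intervals $J_1<\dots<J_n$, possibly empty, such that $|p_k(0,x)|\le K$ for $x\notin J_k$. The jumps lie in the interior of $J_i$.
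\item $\eps/K\le\alpha_a\le K\eps$, \ $|\dot\alpha_a|\le K\eps^{-2}$, \ and \ $\int|\dot\alpha_a|\,d\tau\le K\eps$.
\end{enumerate}
No bound on $p_k$ is required in $J_k$.

\begin{lemma}\label{lem:control}
For $\eps$ small, depending only on $K$, the solution $v$ can be continued in $[0,\tau^*]$ as long as
\begin{equation}\label{eq:lower}
p_k\ge-K\qquad\text{for all genuinely nonlinear families }k.
\end{equation}
Up to that time $v(\tau)\in\mc D_{O(\eps)}$, and the following hold with constants that depend only on $K$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=25pt]
\item Along each $k$-characteristic, the function $\mu\doteq\sum_{h\ne k}|p_h|$ satisfies $\int\mu\,d\tau=O(\eps)$, and
\[
\dot p_k=-g_kp_k^2+O\big((1+|p_k|)\mu\big).
\]
\item When a $k$-characteristic, $k\ne i$, crosses the $a$-th shock, $p_k$ increases by
\[
-\frac{\kappa_{ik}\,(\alpha_a^3)'}{|\lambda_k(0)-\lambda_i(0)|}+O(\eps).
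\]
\item On both sides of the $a$-th shock, $p_i=-(1+O(\eps))\,\dot\alpha_a/\alpha_a+O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1.} We use the local theory of Li and Yu \cite{LY}. Consider a non-characteristic free boundary whose speed is a smooth function of the traces. Assume that the boundary conditions can be solved for the components carried by the characteristics that leave the boundary. Then $C^1$-compatible data have a unique piecewise $C^1$ solution, which persists as long as these conditions hold uniformly and its $C^1$ norm stays bounded.

Here those components are $l_k\cdot v^+$ for $k\ge i$ and $l_k\cdot v^-$ for $k\le i$. By Lemma~\ref{lem:H}, the boundary conditions are \eqref{eq:control} and
\begin{equation}\label{eq:RH}
z_k(v^+)-z_k(v^-)=\alpha^3\widetilde H_k(v^-,\alpha),\qquad\widetilde H_k(0,0)=\kappa_{ik},\qquad k\neq i,
\end{equation}
with $\widetilde H_k$ smooth. They are solvable by \eqref{eq:z}. Hence we only need a priori bounds.

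Let $Z_k$ be the region between the $k$-characteristics from the endpoints of $J_k$. These regions are disjoint, and the shocks remain in $Z_i$. We argue by continuity in time, assuming that $\varrho\doteq\eps+\sup|v|$ is small and that $|p_k|\le K'$ outside $Z_k$. The constant $K'=K'(K)$ is chosen in Step 3.

{\bf 2.} Equating the mixed derivatives of $v$, one obtains John's formulas \cite{J}
\begin{equation}\label{eq:john}
\partial_\tau p_k+\partial_x(\lambda_kp_k)=O(F),\qquad(\partial_\tau+\lambda_k\partial_x)p_k=-g_kp_k^2+O(F),\qquad F\doteq\sum_{h\ne l}|p_hp_l|.
\end{equation}
Along a shock, $\frac d{d\tau}z_k(v^\pm)=\sum_h(\dot\xi-\lambda_h)\,p_h\,\nabla z_k\cdot r_h$, evaluated at $v^\pm$. By \eqref{eq:z}, this gives
\begin{equation}\label{eq:trace}
\begin{aligned}
\tfrac d{d\tau}z_k(v^\pm)&=(\dot\xi-\lambda_k^\pm)\,p_k^\pm+O(\varrho)\qquad(k\ne i),\\
\pm\dot\alpha/2&=(1+O(\varrho))(\dot\xi-\lambda_i^\pm)\,p_i^\pm+O(|z^\perp|).
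\end{aligned}
\end{equation}
From \eqref{eq:RH}--\eqref{eq:trace} we deduce, in the sense of distributions,
\begin{equation}\label{eq:abs}
\partial_\tau|p_k|+\partial_x(\lambda_k|p_k|)\le CF+C\sum_a(|\dot\alpha_a|+\varrho)\,\delta_{x=\xi_a(\tau)}.
\end{equation}
Set
\[
b\doteq\sum_a(|\dot\alpha_a|+\varrho),\qquad\mc V\doteq\sum_k\int|p_k|\,dx,\qquad\mc Q\doteq\sum_{h>l}\iint_{x<y}|p_h(x)p_l(y)|\,dx\,dy.
\]
Then $\dot{\mc V}\le C(\int F\,dx+b)$ and $\dot{\mc Q}\le-c\int F\,dx+C\mc V(\int F\,dx+b)$. For a large $C_0$ it follows that $(\mc V+C_0\mc Q)'+\int F\,dx\le Cb$ while $\mc V$ is small. Hence $\mc V$ and $\iint F$ are $O(\varrho)$.

Integrating the inequalities \eqref{eq:abs} for $|p_h|$, $h\neq k$, on one side of a $k$-characteristic, we get $\int\mu\,d\tau=O(\varrho)$. Along this characteristic $\dot z_k=O(\varrho\mu)$, and $z_k$ jumps by $O(\eps^3)$ at shocks. Thus $z_k$ varies by $O(\varrho^2)$. This gives $\varrho\le C\eps+C\varrho^2$, so that $\varrho=O(\eps)$ and $|z^\perp|=O(\eps^2)$. In particular the shocks do not meet.

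{\bf 3.} At each point at most one of the $|p_h|$ exceeds $K'$. Therefore $F\le C(1+|p_k|)\mu$, and (i) follows. Differentiating \eqref{eq:RH} and using \eqref{eq:trace} and (C3), we obtain (ii). Since $\dot\xi-\lambda_i^\pm=\mp(1+O(\eps))\alpha/2$, the second line of \eqref{eq:trace} gives (iii).

A characteristic crosses each shock at most once, and $|(\alpha_a^3)'|\le3K^3$. Hence (i), (ii) and \eqref{eq:lower} yield $|p_k|\le K+C_3K^4+O(\eps)$ outside $Z_k$, with $C_3$ depending only on $f$. The choice $K'\doteq K+C_3K^4+1$ closes the argument. Inside $Z_k$, properties (i)--(iii) and \eqref{eq:lower} bound $|p_k|$ in terms of $v_0$ and of the controls. So the $C^1$ norm stays bounded.
\end{proof}

\begin{remark}\label{rem:riccati}
Let $g_k=1$, and let $P$ solve $\dot P=-P^2$ with $|P|\le K$. By (i) and Gronwall's lemma applied to $(P-p_k)_+$, the inequality $p_k\ge P-O(\eps)$ propagates along $k$-characteristics between shocks. The same holds for the equality $p_k=P+O(\eps)$.
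\end{remark}

\section{Statement of the characterization theorem}\label{sec:LP}

Assume \eqref{eq:H}. Fix points $x_1<\dots<x_N$ and $y_1<\dots<y_{N'}$, and positive numbers $m_a$, $h_b$, $w_b$. For small $\eps$, let $\omega^\eps$ be the profile with $\omega^\eps(x_1-)=0$ that
\begin{itemize}[leftmargin=20pt]
\item[-] has an $i$-shock of size $-\eps m_a$ at each $x_a$, and is continuous elsewhere;
\item[-] solves $\omega_x=(h_b/w_b)\,r_j(\omega)$ on each interval $[y_b,y_b+\eps^3w_b]$, called the $b$-th \emph{ramp};
\item[-] is locally constant at all other points.
\end{itemize}
To leading order, the backward $j$-characteristics from the $b$-th ramp meet the backward $i$-characteristics from $x_a$ at the time
\[
t_{ab}\doteq1-(y_b-x_a)/\Lambda .
\]
We assume $t_{ab}\notin\{0,1\}$. Consider unknowns $q_{ab}\ge0$, with $q_{ab}=0$ unless $0<t_{ab}<1$, subject to
\begin{align}
\sum_bt_{ab}^3\,q_{ab}&\le\kappa\,m_a^3&&\forall\,a,\label{eq:supply}\\
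\sum_a(t_{ab}-t)_+\,q_{ab}&\ge(1-t)h_b-w_b&&\forall\,b,\quad\forall\,t\in[0,1].\label{eq:demand}
\end{align}

\begin{thm}\label{thm:LP}
\begin{enumerate}[label=\rm(\roman*),leftmargin=25pt]
\item If $\omega^\eps\in\mc A(1)$ along a sequence $\eps\to0$, then \eqref{eq:supply}--\eqref{eq:demand} has a solution.
\item If \eqref{eq:supply}--\eqref{eq:demand} can be solved with strict inequalities, then $\omega^\eps\in\mc A_{O(\eps)}(1)$ for all small $\eps$.
\end{enumerate}
\end{thm}

\begin{remark}
The number $\eps^3q_{ab}$ is the part of the $b$-th ramp emitted by the shocks that end at $x_a$. Condition \eqref{eq:supply} limits the supply of each shock. Condition \eqref{eq:demand} says that each ramp, traced backward, keeps a nonnegative width. For $q=0$ it reduces to Ole\u{\i}nik's inequality $h_b/w_b\le1$.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Roadmap}
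Part 1 uses only Lemma~\ref{lem:strip}. Parts 2 and 4 each have two halves: an estimate valid for all solutions with a given final profile, based on \S\,\ref{sec:shadow}, and a construction, based on \S\,\ref{sec:control}. Part 3 is an application of Part 2.

\subsection{Part 1 -- Proof of Theorem~\ref{thm:approx}}
Let $\omega\in\mc A_\delta(1)$, and let $v^\nu$ be front tracking approximations of $\mc S_\tau^+(\omega(-\,\cdot\,))$, starting at time $0$.

\smallskip\noindent{\bf Step 1.}
We apply \eqref{eq:err} to $w(t,x)\doteq v^\nu(1-t,-x)$. A front of size $\sigma$ of a genuinely nonlinear family contributes $O(|\sigma|(|\sigma|+\nu))$ to the integrand. A contact contributes $O(\nu|\sigma|)$, and all non-physical fronts together contribute $O(\nu)$. Let $\Sigma^\nu(\tau)$ be the sum of $\sigma^2$ over the genuinely nonlinear shocks of $v^\nu(\tau)$. Since $\Sigma^\nu\le C\delta^2$, Fatou's lemma gives
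\begin{equation}\label{eq:step1}
\|\mc S_1^+\circ\mc S_1^-\omega-\omega\|_\Lu\le C\int_0^1\limsup_{\nu\to0}\Sigma^\nu(\tau)\,d\tau .
\end{equation}

\noindent{\bf Step 2.}
Let $g_k=1$. Applying \eqref{eq:ole} with $s=0$, $t=1$ to a solution that reaches $\omega$, we find
\begin{equation}\label{eq:oleomega}
D_x\,z_k(\omega)\le(1+C\delta)\,dx+\mathfrak m,
\end{equation}
where $\mathfrak m$ is a positive measure of mass $O(\delta^2)$.

Fix $\tau$ and $N$. Let $\sigma_1,\dots,\sigma_N$ be the sizes of the $N$ strongest $k$-shocks of $v^\nu(\tau)$, and consider the strips generated by the cuts adjacent to them. By Lemma~\ref{lem:strip},
\[
d_a(0)\le\tau(|\sigma_a|+e_a)+C\nu,\qquad M_a(0+)\le-|\sigma_a|+e_a,\qquad\sum_ae_a\le C\delta^2+C\nu.
\]
A cut can split an initial $k$-wave only if this is a rarefaction fan. Hence $M_a(0+)$ is at least the total size of the $k$-waves issuing from a closed interval $I_a$ of length at most $d_a(0)$, and the $I_a$ can be taken disjoint. By \eqref{eq:jump} and \eqref{eq:oleomega},
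\[
-\sum_aM_a(0+)\le(1+C\delta)\sum_ad_a(0)+C\delta^2+CN\nu .
\]
Since $\sum_a|\sigma_a|\le C\delta$, these inequalities give $(1-\tau)\sum_a|\sigma_a|\le C\delta^2+CN\nu$. The other $k$-shocks have strength $O(\delta/N)$, so they contribute $O(\delta^2/N)$ to $\Sigma^\nu$. Letting $\nu\to0$ and then $N\to\infty$, we obtain
\[
\limsup_{\nu\to0}\Sigma^\nu(\tau)\le C\min\big\{\delta^2,\ \delta^4/(1-\tau)^2\big\}.
\]
With \eqref{eq:step1}, this proves \eqref{eq:approx}. The first inequality in \eqref{eq:approx2} holds because $\mc S_1^-\omega\in\mc D_\delta$. The second follows from \eqref{eq:approx} and \eqref{eq:lip}.\qed

\subsection{Part 2.a -- Proof of Theorem~\ref{thm:LP}-(i)}\label{sec:nec}
Let $u$ be a solution with $u_0\in\mc D_{\delta_0}$ and $u(1)=\omega^\eps$. Then \eqref{eq:eps} holds. Fix $s=2^{-p}$ so small that $2s<t_{ab}$ whenever $t_{ab}>0$, and adopt the setting of \S\,\ref{sec:shadow}. We work in a large bounded region, for times in $[2s,1]$.

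By Lemma~\ref{lem:marked}, each marked front ends at time $1$ within distance $\eps^2$ of some $x_a$. We then say that it has type $a$. Such a front stays within distance $O(\eps)$ of the line through $(1,x_a)$ with speed $\lambda_i(0)$. At time $1$, the shadows of the fronts of type $a$ have total length at most $(1-s)\eps m_a(1+O(\sqrt\eps))$.

\smallskip\noindent{\bf Step 1.} (Supply.)
Let $\gamma_b\le\gamma_b'$ be $j$-characteristics that enclose the $b$-th ramp at time $1$, within distance $\eps^4$ of its endpoints. When they reach the center of a fan from its interior, we let $\gamma_b$ pass on the left and $\gamma_b'$ on the right. They can meet fronts of type $a$ only if $0<t_{ab}<1$, and only at times $t_{ab}+O(\eps)$.

For each of these curves $\gamma$, let $G_a(\gamma)$ be the sum of $\ell^3$ over the fronts of type $a$ that it crosses. These fronts have non-overlapping shadows, because $\gamma$ is transversal to the $i$-characteristics. Forward in time, a front of type $a$ that crosses $\gamma_b'$ goes on to cross $\gamma_b,\gamma'_{b-1},\gamma_{b-1},\dots$, for all ramps located on the right of $x_a$. Meanwhile its shadow increases. Since $\ell\mapsto\ell^3$ is superadditive,
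\[
0\le G_a(\gamma_b')\le G_a(\gamma_b)\le G_a(\gamma_{b-1}')\le\dots\le(1-s)^3\eps^3m_a^3\,(1+O(\sqrt\eps)).
\]
Therefore the numbers
\[
q_{ab}\doteq\kappa\,\frac{G_a(\gamma_b)-G_a(\gamma_b')}{\eps^3(t_{ab}-s)^3}\qquad(0<t_{ab}<1)
\]
are nonnegative, and they satisfy
\begin{equation}\label{eq:supply2}
\sum_b(t_{ab}-s)^3q_{ab}\le\kappa\,m_a^3+O(\sqrt\eps).
\end{equation}

\noindent{\bf Step 2.} (Demand.)
We follow $z_j$ backward along $\gamma_b$ and $\gamma'_b$, using \eqref{eq:jump}.
\begin{itemize}[leftmargin=20pt]
\item[-] An $i$-shock is crossed from right to left, so $z_j$ increases by $(\kappa+O(\eps))|\sigma|^3$. The unmarked shocks have $|\sigma|<\eps^{3/2}$ and total strength $O(\eps)$, so they contribute $O(\eps^4)$.
\item[-] The crossed fronts of families other than $i,j$ have total strength $O(\eps^3)$, so they contribute $O(\eps^4)$. Non-physical fronts contribute $O(\nu)$.
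\item[-] At the center of a $j$-fan, the crossed $j$-fronts decrease $z_j$ along $\gamma_b$ and increase it along $\gamma_b'$.
\end{itemize}
Let $\tau$ be at distance more than $C\eps$ from all $t_{ab}$. By Lemma~\ref{lem:marked}-(i), the strip between $\gamma_b$ and $\gamma_b'$ satisfies
\[
\Delta(\tau)\ge\eps^3\Big(h_b-\sum_{a:\ t_{ab}>\tau}q_{ab}-O(\sqrt\eps)\Big).
\]
At such times the strip contains no marked front, so $M(\tau)=\Delta(\tau)+O(\eps^4)$. At all times $M$ and $d$ are $O(\eps^3)$, by Lemma~\ref{lem:mixed} and \eqref{eq:strip1}. Inserting these bounds in \eqref{eq:strip1} on $[t,1]$, and using $d(t)\ge0$, we get
\begin{equation}\label{eq:demand2}
w_b-(1-t)h_b+\sum_a(t_{ab}-t)_+\,q_{ab}\ge-O(\sqrt\eps)\qquad\forall\,t\in[2s,1].
\end{equation}
The $q_{ab}$ are bounded by \eqref{eq:supply2}. We conclude by letting $\eps\to0$, and then $s\to0$, along subsequences in \eqref{eq:supply2}--\eqref{eq:demand2}.\qed

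\subsection{Part 2.b -- Proof of Theorem~\ref{thm:LP}-(ii)}
Let $q$ satisfy the strict inequalities. Choose $\eta>0$ such that
\begin{equation}\label{eq:eta}
\sum_b(t_{ab}+\eta)^3q_{ab}<\kappa(1+\eta)^3m_a^3\qquad\forall\,a.
\end{equation}
Set $\tau_{ab}\doteq1-t_{ab}$ and
\[
W_b(\tau)\doteq w_b-\tau h_b+\sum_a(\tau-\tau_{ab})_+\,q_{ab},\qquad P_b\doteq\dot W_b/W_b .
\]
Then $W_b>0$ on $[0,1]$. The function $P_b$ solves $\dot P=-P^2$, except for the jumps $\rho_{ab}\doteq q_{ab}/W_b(\tau_{ab})$ at the times $\tau_{ab}\in\,]0,1[\,$.

In each ramp we multiply the slope $h_b/w_b$ by a smooth cut-off function $0\le\chi\le1$, equal to $1$ outside a set of measure at most $\eps^4$. Since attainable sets are closed, it suffices to reach the modified profile, with bounds independent of $\chi$. We use the construction of \S\,\ref{sec:control}, with $J_k=\emptyset$ for $k\neq i$. We still call $b$-th ramp the region swept by the $j$-characteristics that start from it.

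\smallskip\noindent{\bf Step 1.} (The controls.)
We define $\alpha_a$ by
\begin{equation}\label{eq:alpha}
(\alpha_a^3)'=\frac{3\psi(\tau)\,\alpha_a^3}{1+\eta-\tau}-\frac\Lambda\kappa\sum_b\rho_{ab}\,\psi_{ab}(\tau),
\end{equation}
where $\psi,\psi_{ab}$ are smooth, with values in $[0,1]$. The function $\psi$ vanishes near $0$ and equals $1$ for $\tau\ge\eps$. The function $\psi_{ab}$ switches from $0$ to $1$ when the $b$-th ramp arrives at distance $\eps^4$ from the $a$-th shock. It switches back when the whole ramp has crossed the shock. Each switch takes a time $\eps^5$. These rules involve only the past of the solution, so they define the controls on successive time intervals.

We take $K$ large in terms of the data, $q$ and $\eta$. We show that, as long as (C3) and \eqref{eq:lower} hold, they hold with strict inequalities. By Lemma~\ref{lem:control} the solution then reaches $\tau=1$.

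\smallskip\noindent{\bf Step 2.} (The slopes.)
We use Remark~\ref{rem:riccati}. By \eqref{eq:alpha} and Lemma~\ref{lem:control}-(iii),
\[
p_i\ge-(1+\eta-\tau)^{-1}-O(\eps)
\]
at the shocks, and hence everywhere. By \eqref{eq:H}, and since $(\alpha_a^3)'\le O(\eps^3)$, no other genuinely nonlinear $p_k$ decreases by more than $O(\eps)$ across a shock. Thus $p_k\ge-O(\eps)$ for these families, except for $p_j$ in the ramps.

A characteristic of the $b$-th ramp starts with $p_j=\chi P_b(0)\ge P_b(0)$. It crosses the $a$-th shock at a time $\tau_{ab}+O(\eps)$, when $\psi_{ab}=1$, and there $p_j$ increases by $\rho_{ab}+O(\eps)$. Hence $p_j\ge\inf P_b-O(\eps)$ along it. This proves \eqref{eq:lower} with a strict inequality. If $\chi=1$ at the starting point, we also get $p_j=P_b+O(\eps)$ outside a set of times of measure $O(\eps)$.

\smallskip\noindent{\bf Step 3.} (The shock strengths.)
The Jacobian of the flow of $j$-characteristics has logarithmic derivative $p_j+O(\mu)$, and it is multiplied by $1+O(\eps)$ at each shock. In the $b$-th ramp it is therefore bounded, and it equals $W_b(\tau)/w_b+O(\eps)$ where $\chi=1$. So this ramp has width $\eps^3W_b(\tau)+O(\eps^4)$, and
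\[
\int\psi_{ab}\,d\tau\le\eps^3W_b(\tau_{ab})/\Lambda+O(\eps^4).
\]
By \eqref{eq:alpha}, the quantity $(1+\eta-\tau)^3\alpha_a^3$ is nonincreasing, and it is at least
\[
\eps^3\Big((1+\eta)^3m_a^3-\frac1\kappa\sum_b(t_{ab}+\eta)^3q_{ab}-O(\eps)\Big).
\]
By \eqref{eq:eta}, $\alpha_a/\eps$ stays between two positive constants independent of $K$. The other bounds in (C3) follow from \eqref{eq:alpha}.\qed

\subsection{Part 3 -- Proof of Theorem~\ref{thm:nonloc}}
Fix $N$, and $\theta$ with $N/(N+1)<\theta<1$. For $a=1,\dots,N$ and $b=1,\dots,N+1$, set
\[
x_a=\frac{a\Lambda}2,\qquad16\kappa\,m_a^3=9^{a+1},\qquad y_b=\frac{b\Lambda}2+\frac\Lambda4,\qquad h_b=8\cdot9^b\theta,\qquad w_b=7\cdot9^b\theta.
\]
The only times $t_{ab}$ in $[0,1]$ are $t_{aa}=3/4$ and $t_{a,a+1}=1/4$. The right hand side of \eqref{eq:demand} is negative for $t\ge1/4$, and both sides are affine on $[0,1/4]$. Hence only $t=0$ has to be checked. Write $\frac34q_{aa}=9^aX_a$ and $\frac14q_{a,a+1}=9^{a+1}Y_a$. Then \eqref{eq:supply}--\eqref{eq:demand} becomes
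\[
X_a+Y_a\le1\quad(1\le a\le N),\qquad X_b+Y_{b-1}\ge\theta\quad(1\le b\le N+1),
\]
where $X_{N+1}=Y_0=0$. Summing, we would get $(N+1)\theta\le N$, which is false. By Theorem~\ref{thm:LP}-(i), $\omega^\eps\notin\mc A(1)$ for small $\eps$.

Let $\omega^l$ be obtained from $\omega^\eps$ by deleting the last ramp, and $\omega^r$ by deleting the first one. Take $\theta<\theta'<1$. The inequalities for $\omega^l$ are strictly satisfied by $X_a=\theta'$, $Y_a=0$, and those for $\omega^r$ by $X_a=0$, $Y_a=\theta'$. By Theorem~\ref{thm:LP}-(ii), both profiles belong to $\mc A_\delta(1)$ for small $\eps$.

Finally, $\omega^l=\omega^\eps$ for $x<y_{N+1}$, and $\omega^r=\omega^\eps$ for $x>y_1+\eps^3w_1$. Here $\omega^r$ is normalized to agree with $\omega^\eps$ on the right of the deleted ramp. This moves $\omega^r(x_1-)$ by $O(\eps^3)$, which does not affect Part 2.b, where the normalization enters only through (C1). It remains to take $N$ large and to translate the $x$ variable.\qed

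\subsection{Part 4.a -- The profiles of Theorem~\ref{thm:disc}}
Changing $j$ if necessary, we are in one of two cases.

\smallskip
\textsc{Case 1:} $\kappa<0$.\qquad\qquad\textsc{Case 2:} \eqref{eq:H} holds.

\smallskip\noindent{\bf Step 1.} (Two wave patterns with the same end states.)
For $\beta\in\R^n$, set
\[
\Psi^1(\beta)\doteq R_n(\beta_n)\cdots R_{i+1}(\beta_{i+1})\;R_i(\beta_i)\,S_i(\eps)\;R_{i-1}(\beta_{i-1})\cdots R_1(\beta_1)\,0,
\]
and define $\Psi^2$ by exchanging the factors $R_i(\beta_i)$ and $S_i(\eps)$. Let $\beta_i^1\doteq100\,\eps$, and $\beta^1_k\doteq\eps^{7/2}$ for $k\ne i$. Since $S_i(\eps)-R_i(\eps)$ is $\eps^3$ times a smooth map, we have $\Psi^1(\beta^1)-\Psi^2(\beta^1)=O(\eps^4)$. By the inverse function theorem there is $\beta^2=\beta^1+O(\eps^4)$ such that $\Psi^2(\beta^2)=\Psi^1(\beta^1)\doteq\bar v$. All components of $\beta^1$ and $\beta^2$ are positive.

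For $\iota=1,2$ and $m\ge\eps^{-4}$ we define $v^\iota_m$ as follows. On $[-1/m,1/m]$ it runs from $0$ to $\bar v$ through the waves of $\Psi^\iota(\beta^\iota)$. The factor $S_i(\eps)$ is a jump, and each $R_k$ is traversed smoothly and monotonically. The waves of family $k$ lie in an interval $J_k$, with $J_1<\dots<J_n$. We set $v^\iota_m=\bar v$ for $x>1/m$.

In \textsc{Case 1} we set $v^\iota_m=0$ for $x<-1/m$. In \textsc{Case 2} we extend it continuously to $x<-1/m$ by solving $v_x=-10\chi(x)\,r_j(v)$. Here $0\le\chi\le1$ is smooth, it is supported in $[-2w\eps^3,-w\eps^3]$ with $w\doteq\kappa/80$, and it has mean at least $1/2$ on this interval.

The profiles $\omega^\iota_m\doteq v^\iota_m(-\,\cdot\,)$ converge in $\Lu$ to the same limit $\omega$. They satisfy the bounds \eqref{eq:eps} uniformly in $m$, and so does $\omega$.

\smallskip\noindent{\bf Step 2.} (Attainability.)
We apply Lemma~\ref{lem:control}. In \textsc{Case 1} we take $\alpha$ constant. In \textsc{Case 2} we take $(\alpha^3)'=-10\Lambda\psi/\kappa$, where $0\le\psi\le1$ is smooth, is supported in $]0,4w\eps^3/\Lambda[\,$, and equals $1$ on $[w\eps^3/(2\Lambda),3w\eps^3/\Lambda]$. Then $\alpha^3$ decreases by at most $\eps^3/2$, so (C1)--(C3) hold with $K$ independent of $\eps$ and $m$.

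In \textsc{Case 2}, the $j$-characteristics from the support of $\chi$ cross the shock while $\psi=1$. They have $p_j\ge-10-O(\eps)$ before the crossing, and $p_j\ge-O(\eps)$ after it. In both cases, along all other characteristics of genuinely nonlinear families, Lemma~\ref{lem:control} and Remark~\ref{rem:riccati} give $p_k\ge-O(\eps)$. Hence the solution reaches $\tau=1$. For small $\eps$ this proves that $\omega^\iota_m\in\mc A_\delta(1)$, and by closedness $\omega\in\mc A_\delta(1)$.

\subsection{Part 4.b -- Proof of Theorem~\ref{thm:disc}}
Fix a small $\eps$. If the conclusion fails for every tail of the two sequences, then Helly's theorem provides, along a subsequence, solutions $u^1_m,u^2_m$ with $u^\iota_m(1)=\omega^\iota_m$, whose initial data lie in $\mc D_{\delta_0}$ and converge in $\Ll$ to the same limit. The corresponding solution $u$ satisfies $u(1)=\omega$, and $u^\iota_m(t)\to u(t)$ in $\Ll$ for all $t$. We use the setting of \S\,\ref{sec:shadow} with $s=1/4$. Below, $t\in\,]1/2,1[\,$, and the constants do not depend on $t$ or $m$.

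\smallskip\noindent{\bf Step 1.}
We claim that all downward jumps of $z_i(u(t))$ are $O(\eps^2)$.

Fix $\iota$ and $m$, and set $\zeta^1\doteq0$, $\zeta^2\doteq100\,\eps$. Partition a large interval at time $1$ with mesh at most $\eps^2$, so that the increments of $z_i(\omega^\iota_m)$ are at most $\eps^2$ in absolute value, except on the interval that contains the shock. At the endpoints of this exceptional interval, the values of $z_i$ are within $2\eps$ of each other and of $\zeta^\iota$. Consider the corresponding $i$-strips in a front tracking approximation of $u^\iota_m$, and let $\zeta(x)$ denote its component $z_i$ at time $t$.

By \eqref{eq:strip2}, the ordinary strips have width $O(\eps^2)$ at time $t$, and the exceptional one has width at most $2\eps$. Along their boundaries $z_i$ varies by $O(\eps^2)$. We apply \eqref{eq:ole} between a point $x$ and each boundary of its strip. It follows that $\zeta(x)$ differs from the two final boundary values by $O(\eps^2)$ in an ordinary strip, and by at most $13\eps$ in the exceptional one.

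Now let $x<y$. The strips that lie entirely between $x$ and $y$ at time $t$ form a strip of width at most $y-x$. By \eqref{eq:strip2}, $z_i(\omega_m^\iota)$ decreases across it by at most $(y-x)/(1-t)+O(\eps^2)$. Therefore, for small $\nu$, at least one of the following holds:
\begin{enumerate}[label=(\alph*),leftmargin=25pt]
\item $\zeta(x)-\zeta(y)\le(y-x)/(1-t)+C\eps^2$;
\item $\zeta(x)-\zeta(y)\le(y-x)/(1-t)+27\eps$, and $\zeta(x)$ or $\zeta(y)$ is within $15\eps$ of $\zeta^\iota$.
\end{enumerate}
This alternative is closed under limits. Letting $\nu\to0$ and $m\to\infty$, we see that it holds for $\zeta=z_i(u(t))$, for a.e.\ $x<y$ and for both values of $\iota$. At a downward jump larger than $C\eps^2$, (b) would hold for $\iota=1$ and for $\iota=2$. This gives $100\,\eps\le(15+27+15)\,\eps$, which is false. The claim is proved.

\smallskip\noindent{\bf Step 2.}
Let $u^\nu$ approximate $u$. By Step 1, any bounded interval can be partitioned with mesh at most $\eps^2$, so that $z_i(u(t))$ decreases by at most $O(\eps^2)$ across each piece. By Lemma~\ref{lem:marked}, for any fixed $R$ and small $\nu$ there is no marked front in $[1/2,t]\times[-R,R]$. So all $i$-fronts in this rectangle have strength less than $\eps^{3/2}$.

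The $j$-production in the rectangle is then $O(\eps^{7/2})$ at interactions of two $i$-fronts, and $O(\eps^4)$ at mixed interactions by Lemma~\ref{lem:mixed}. Moreover, by \eqref{eq:jump}, every $j$-strip in the rectangle has $\Delta(t)=M(t)+O(\eps^4)$. We apply \eqref{eq:strip2} with $\tau=1/2$, and we let $\nu\to0$ and then $t\to1$. This gives
\begin{equation}\label{eq:final}
z_j(\omega(y))-z_j(\omega(x))\le3(y-x)+O(\eps^{7/2})\qquad\text{for a.e. }x<y .
\end{equation}
In \textsc{Case 1}, Lemma~\ref{lem:H} shows that $z_j(\omega)$ has an upward jump $|\kappa|\eps^3+O(\eps^{7/2})$ at the origin. In \textsc{Case 2}, $z_j(\omega)$ increases by at least $(5-O(\eps))\,w\eps^3$ on $[w\eps^3,2w\eps^3]$. For small $\eps$, both facts contradict \eqref{eq:final}.\qed

\appendix
\section{The coefficients of gas dynamics}\label{app}

We label the acoustic families by $\pm$. Their speeds differ by $2c$, where $c$ is the sound speed. Recall that $l_\pm\cdot D^2f(r_\pm,r_\pm)=\nabla\lambda_\pm\cdot r_\pm=1$.

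For the $p$-system, $f(v,u)=(-u,p(v))$ and $r_\pm=\pm a(1,\mp c)$ for a scalar $a\neq0$. Hence $D^2f(r_\pm,r_\pm)=a^2(0,p'')$. For the isentropic Euler equations, which include shallow water, $f(\rho,m)=(m,m^2/\rho+p(\rho))$ and $r_\pm=\pm a(1,m/\rho\pm c)$. Hence $D^2f(r_\pm,r_\pm)=a^2(0,p''+2c^2/\rho)$. In both cases this vector is the same for the two families, so
\[
\kappa_{-+}=\kappa_{+-}=\frac1{48c^2}>0 .
\]

For a polytropic gas in Lagrangian coordinates, $f(v,u,E)=(-u,p,pu)$, with $p=(\gamma-1)(E-u^2/2)/v$ and $c^2=\gamma p/v$. By Galilean invariance we may take $u=0$. Then
\[
r_\pm=\pm a(1,\mp c,-p),\qquad D^2f(r_\pm,r_\pm)=a^2\big(0,\,(3-\gamma)c^2/v,\,\pm2c^3\big),
\]
and $l_+$ is parallel to $(-p/v,\,c,\,(\gamma-1)/v)$. Thus $l_+\cdot D^2f(r_\pm,r_\pm)$ is proportional to $(3-\gamma)\pm2(\gamma-1)$, and
\[
\kappa_{-+}=\frac{5-3\gamma}{48(\gamma+1)c^2}.
\]
By Lemma~\ref{lem:H}, the sign of $\kappa_{-+}$ depends only on the oriented wave curves. It is therefore the same in Eulerian coordinates.

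\end{document}
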